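\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\D{\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Log}{Log}

\title{\bf Bivariate Asymptotics with Algebraic Singularities\\
by Dominated Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Greenwood's asymptotic formula (2018) for the
coefficients of $H(x,y)^{-\beta}$ at smooth strictly minimal critical points.
The original proof wraps a two-dimensional contour around the zero set of $H$.
The classical alternative, going back to Bender and Richmond (1983) and Gao and
Richmond (1992), combines uniform singularity analysis in one variable with a
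saddle point estimate in the other. Here we integrate over an ordinary torus
that stops just short of the zeroes of $H$. For $\beta>3/2$, the formula follows
from one Taylor expansion and one application of dominated convergence.
Differentiating the generating function then gives every other $\beta$.
\end{abstract}

\section{Introduction}

The coefficients of a generating function are governed by its singularities.
Flajolet and Odlyzko \cite{FO90} made this principle effective for algebraic
singularities in one variable, and Pemantle and Wilson \cite{PW02} did so for
smooth poles in several variables. Greenwood \cite{Gre18} combined their methods
to approximate $[x^ry^s]H(x,y)^{-\beta}$ for analytic $H$ and real $\beta$, as
$r$ and $s$ grow in a nearly fixed ratio. In this paper, we give a simpler proof
of his theorem, for any finite number of critical points and with the same
determination of the branch.

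The proof rests on two observations. First, when $\beta>3/2$, the function
$H^{-\beta}$ is so large near a critical point that the rest of the Cauchy
integral is negligible for trivial reasons. There is then nothing to gain by
pushing the contour past the zeroes of $H$. Second, the operator
$x\,\partial/\partial x$ raises $\beta$ by one and multiplies the coefficient of
$x^ry^s$ by $r$. So, once a numerator is allowed, large $\beta$ is the only case
that needs an argument.

Section \ref{history} reviews earlier methods, and Section \ref{main} states the
theorem. The proof is in Sections \ref{setup}--\ref{finish}, and
Section \ref{examples} contains two examples.

\section{Historical Background}\label{history}

We describe the existing approaches, and then the sources of the ideas used here.

\subsection{Approaches to Multivariate Algebraic Singularities}

The proof in \cite{Gre18} straightens the zero set of $H$ by a quadratic change
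of variables, builds a Hankel-type contour that moves with $y$, and compares the
Cauchy integral with a product integral, region by region. Greenwood and Larson
\cite{GL24} use the same construction to allow logarithmic factors. For algebraic
generating functions, one may instead embed the series in a rational one
\cite{GMRW22} or integrate on its defining variety \cite{BJP24}. These two
methods do not cover general analytic $H$ or irrational $\beta$.

The shortest other route we know treats the variables one at a time, as in
\cite{BR83,GR92,Drm94,Hwa98}. One follows the roots $x=\rho(y)$ of $H$ with the
implicit function theorem, and proves a transfer or Darboux estimate in $x$ that
is uniform for $y$ near a critical point. This requires continuing $H^{-\beta}$,
or a factor of it, beyond the circle of convergence, and it must allow for
several roots on that circle. One then bounds the contribution of the other
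values of $y$, and carries out a saddle point analysis of
$\rho(y)^{-r}y^{-s}$. Our proof of the theorem has no parameterization of the
zero set, no continuation past it, and no univariate asymptotic theorem. The two
stages are replaced by a single limit.

\subsection{Integrating Inside the Domain of Convergence}

Our ingredients are classical. In one variable, integration over a circle of
radius about $1-1/r$ is an old device. Flajolet and Odlyzko \cite{FO90} note that
it bounds the coefficients of sufficiently large functions without any analytic
continuation, and differentiating to make a singularity larger is also standard.

In several variables, Baryshnikov and Pemantle \cite{BP11} obtain asymptotics at
quadratic points from the Fourier transform of a leading homogeneous part in
logarithmic coordinates. Chen \cite{Che22} rescales different variables by
different powers of the index and obtains an inverse Laplace transform. His
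theorem assumes analyticity on a product of $\Delta$-domains, which fails here
because the zero set of $H$ enters every such product. Our limiting integral is
of the same kind as theirs. The contribution of this paper is to see that, after
differentiation, such a limit can be taken directly on a torus and gives all of
Greenwood's theorem. We use no result from the papers above.

\section{Main Result: Coefficients of $H^{-\beta}$}\label{main}

Fix $a,b,\lambda>0$, and let
\[
K=\{|x|\le a,\ |y|\le b\},\qquad T^*=\{|x|=a,\ |y|=b\}.
\]
Throughout, $H$ is analytic on a neighborhood of $K$, and subscripts $x$ and $y$
denote partial derivatives. A zero of $H$ is a \emph{critical point} in the
direction $\lambda$ if $xH_x=\lambda yH_y$ there, and it is \emph{smooth} if the
gradient of $H$ is nonzero there. A finite collection of critical points on $T^*$
is \emph{strictly minimal} if $H$ has no other zeroes in $K$. This is the formal
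definition used in \cite[Section 4.3]{Gre18}.

\begin{theorem}[Greenwood]\label{thm}
Let $(p_1,q_1),\dots,(p_n,q_n)\in T^*$ be a strictly minimal collection of smooth
critical points of $H$, and let $\beta\in\mathbb R\setminus\mathbb Z_{\le0}$.
Suppose that $H_x(p_j,q_j)\ne0$ for each $j$. With derivatives evaluated at
$(p_j,q_j)$, set
\begin{gather*}
\chi_{1,j}=\frac{H_y}{H_x}=\frac{p_j}{\lambda q_j},\qquad
\chi_{2,j}=\frac{\chi_{1,j}^2H_{xx}-2\chi_{1,j}H_{xy}+H_{yy}}{2H_x},\\
M_j=-\frac{2\chi_{2,j}}{p_j}-\frac{\chi_{1,j}^2}{p_j^2}-\frac1{\lambda q_j^2},
\end{gather*}
and suppose that $\re(-q_j^2M_j)>0$.

Let $\log_P$ be a branch of the logarithm, cut along a ray from $0$ that avoids
$H(0,0)$ and each $-p_jH_x(p_j,q_j)$. Write
$\{w^{-\beta}\}_P=e^{-\beta\log_Pw}$, and take
$H^{-\beta}=\{H^{-\beta}\}_P$ near the origin. Let $\omega_j$ count the crossings
of the ray by $H(tp_j,tq_j)$ for $0\le t<1$, with sign $+$ for counterclockwise
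and $-$ for clockwise. Then, as $r,s\to\infty$ with $r=\lambda s+O(1)$,
\[
[x^ry^s]H^{-\beta}=\sum_{j=1}^n
\frac{r^{\beta-\frac32}p_j^{-r}q_j^{-s}
\left\{(-p_jH_x(p_j,q_j))^{-\beta}\right\}_Pe^{-2\pi i\beta\omega_j}}
{\Gamma(\beta)\sqrt{-2\pi q_j^2M_j}}
+o\left(r^{\beta-\frac32}a^{-r}b^{-s}\right),
\]
with principal square roots.
\end{theorem}

We also recover the real form of the theorem, \cite[Corollary 2]{Gre18}.

\begin{corollary}\label{cor}
Suppose that $H$ has real Taylor coefficients, $H(0,0)>0$, and the only zero of
$H$ in $K$ is the critical point $(p,q)=(a,b)$. Define $M$ as above, and suppose
that $H_x(p,q)$ and $M$ are nonzero. Then $-pH_x(p,q)$ and $-q^2M$ are positive.
For $\beta,r,s$ as above and the branch with $H(0,0)^{-\beta}>0$,
\[
[x^ry^s]H^{-\beta}\sim
\frac{r^{\beta-\frac32}p^{-r}q^{-s}(-pH_x(p,q))^{-\beta}}
{\Gamma(\beta)\sqrt{-2\pi q^2M}}.
\]
\end{corollary}

\section{Proof Set-Up}\label{setup}

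Let $K'$ be $K$ with the $n$ critical points removed. These are extreme points of
$K$, so $K'$ is convex. Hence $H$ has a unique continuous logarithm $\log H$ on
$K'$ that agrees with $\log_PH$ near the origin, and all powers of $H$ are taken
with this logarithm. Abbreviate
\[
c_j=-p_jH_x(p_j,q_j),\qquad \sigma_j=-q_j^2M_j,\qquad
\ell_j=\log_Pc_j+2\pi i\omega_j.
\]
Theorem \ref{thm} is the case $G=1$ of the following statement, in which
$1/\Gamma$ is zero at the nonpositive integers.

\begin{proposition}\label{prop}
Let $H$ be as in Theorem \ref{thm}, let $G$ be analytic on a neighborhood of $K$,
and let $\beta\in\mathbb R$. As $r,s\to\infty$ with $r=\lambda s+o(\sqrt r)$,
\begin{equation}\label{goal}
[x^ry^s]\,GH^{-\beta}=r^{\beta-\frac32}\left(\sum_{j=1}^n
\frac{G(p_j,q_j)\,e^{-\beta\ell_j}}{\Gamma(\beta)\sqrt{2\pi\sigma_j}}\,
p_j^{-r}q_j^{-s}+o\left(a^{-r}b^{-s}\right)\right).
\end{equation}
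\end{proposition}

The proof has three steps.
\begin{enumerate}
\item In the rest of this section, we approximate $H$ near a critical point.
\item In Section \ref{limit}, we take $\beta>3/2$ and pass to the limit in the
Cauchy integral.
\item In Section \ref{finish}, we evaluate the limit and remove the restriction
on $\beta$.
\end{enumerate}

\subsection{A Logarithmic Change of Variables}

Fix a critical point $(p,q)$, and drop the subscript $j$. Near this point, use
the coordinates $(z,\eta)$ given by
\begin{equation}\label{coords}
x=pe^{-z-\eta/\lambda},\qquad y=qe^{\eta},
\end{equation}
and write $h(z,\eta)=H(x,y)$. Since $qH_y=pH_x/\lambda$ and $p/\lambda=q\chi_1$,
the chain rule gives the following at $z=\eta=0$:
\begin{align*}
h_z&=-pH_x=c,\qquad h_\eta=qH_y-pH_x/\lambda=0,\\
h_{\eta\eta}&=q^2(\chi_1^2H_{xx}-2\chi_1H_{xy}+H_{yy})+\frac{pH_x}{\lambda^2}+qH_y
=pH_x\left(\frac{2q^2\chi_2}{p}+\frac1{\lambda^2}+\frac1\lambda\right)=-c\sigma.
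\end{align*}
Thus,
\begin{equation}\label{taylor}
H=c\left(z-\tfrac12\sigma\eta^2\right)+O\left(|z|^2+|z||\eta|+|\eta|^3\right).
\end{equation}

\subsection{Near a Critical Point}

Inside $K$, the error term in Equation \eqref{taylor} is small compared with the
main term. To state this, let $\Log$ be the principal logarithm, and put
\[
\theta=\im\eta,\qquad Q=z+\tfrac12\sigma\theta^2.
\]

\begin{lemma}\label{local}
At points of $K'$ near $(p,q)$, we have $\re Q\ge0$ and
$|Q|\ge\kappa(|z|+\theta^2)>0$ for a constant $\kappa$. Moreover, as
$(x,y)\to(p,q)$ in $K'$,
\[
\log H=\ell+\Log Q+o(1).
\]
\end{lemma}

\begin{proof}
The conditions $|y|\le b$ and $|x|\le a$ read $0\le-\re\eta\le\lambda\re z$. In
particular, $z$ and $\theta$ vanish together only at $(p,q)$, and
$\re Q\ge\frac12(\re\sigma)\theta^2\ge 0$. Since $\re\sigma>0$, this gives
$\theta^2=O(|Q|)$, and then $z=Q-\frac12\sigma\theta^2=O(|Q|)$. This proves the
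first claim. It also shows that $\eta=i\theta+O(|Q|)$, so that
Equation \eqref{taylor} becomes
\[
H=cQ+O\left(|Q|^{3/2}\right).
\]
Hence $H/(cQ)\to1$. On the intersection of $K'$ with a small ball about $(p,q)$,
which is convex, the function
\[
\log H-\Log Q-\Log\frac{H}{cQ}
\]
is a continuous logarithm of $c$, so it is constant.

To find the constant, take $(x,y)=(tp,tq)$ with $t\to1^-$. Then
$Q=-(1+1/\lambda)\log t$ is positive and $H/Q\to c$, so $H$ eventually stays off
the cut and $\log_PH-\Log Q\to\log_Pc$. Each counterclockwise crossing of the cut
has lowered $\log_PH$ by $2\pi i$ relative to $\log H$, and each clockwise
crossing has raised it by $2\pi i$. So $\log H=\log_PH+2\pi i\omega$ for $t$ near
$1$, and the constant is $\ell$.
\end{proof}

\section{Approximating the Cauchy Integral}\label{limit}

In this section, $\beta>3/2$ and $F=GH^{-\beta}$. Since $H$ has no zeroes on the
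closed polydisc with radii $ae^{-1/r}$ and $b$, Cauchy's formula gives
\begin{equation}\label{cauchy}
[x^ry^s]F=\frac1{4\pi^2}\iint_{|x|=ae^{-1/r},\ |y|=b}
F(x,y)\,x^{-r}y^{-s}\,\D(\arg x)\,\D(\arg y).
\end{equation}
To each critical point, attach the patch of this torus given in the coordinates
\eqref{coords} by
\[
z=\frac1r+i\varphi,\qquad\eta=i\theta,\qquad|\varphi|,|\theta|<\delta.
\]
Here $\delta>0$ is fixed, and small enough that the patches are disjoint and
that, for large $r$, Lemma \ref{local} gives $|F|=O(|Q|^{-\beta})$ on each of them.

\subsection{Away from the Critical Points}

The rest of the torus lies in a compact subset of $K'$ that does not depend on
$r$, so $F$ is bounded there. Also, $|x^{-r}y^{-s}|=e\,a^{-r}b^{-s}$. This part of
Equation \eqref{cauchy} is therefore $O(a^{-r}b^{-s})$. Because $\beta>3/2$, it
is absorbed by the error term of Equation \eqref{goal}.

\subsection{On a Patch}

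On the patch at $(p,q)$, the area element is $\D\varphi\,\D\theta$. Substitute
$\varphi=u/r$ and $\theta=v/\sqrt r$. Then
\[
rQ=1+iu+\tfrac12\sigma v^2,\qquad
x^{-r}y^{-s}=p^{-r}q^{-s}\,e^{1+iu}\,e^{iv\epsilon},
\]
where $\epsilon=(r/\lambda-s)/\sqrt r$ is real and tends to $0$. So the patch
contributes
\[
r^{\beta-\frac32}p^{-r}q^{-s}\cdot\frac1{4\pi^2}
\iint_{|u|<\delta r,\ |v|<\delta\sqrt r}
r^{-\beta}F\;e^{1+iu}\,e^{iv\epsilon}\,\D u\,\D v.
\]
By Lemma \ref{local}, for fixed $(u,v)$,
\[
r^{-\beta}F\longrightarrow
G(p,q)\,e^{-\beta\ell}\left(1+iu+\tfrac12\sigma v^2\right)^{-\beta},
\]
with the principal power. By the same lemma, uniformly on the patch,
\[
|r^{-\beta}F|=O\left(|rQ|^{-\beta}\right)=O\left((1+|u|+v^2)^{-\beta}\right).
\]
This bound is integrable on $\mathbb R^2$: its integral in $u$ is a constant
times $(1+v^2)^{1-\beta}$, and $\beta>3/2$. By dominated convergence, the patch
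contributes
\begin{equation}\label{patch}
r^{\beta-\frac32}p^{-r}q^{-s}\left(G(p,q)\,e^{-\beta\ell}\,I+o(1)\right),
\qquad
I=\frac1{4\pi^2}\iint_{\mathbb R^2}
\frac{e^{1+iu}\,\D u\,\D v}{\left(1+iu+\frac12\sigma v^2\right)^{\beta}}.
\end{equation}

\section{Completing the Proof}\label{finish}

\subsection{Analyzing the Limiting Integral}

For $\re\zeta>0$, Euler's integral
$\int_0^\infty t^{\beta-1}e^{-\zeta t}e^{-iut}\,\D t
=\Gamma(\beta)(\zeta+iu)^{-\beta}$
is a Fourier transform, and it is integrable in $u$ because $\beta>1$. Fourier
inversion at $t=1$ gives Laplace's formula,
\[
\frac1{2\pi}\int_{\mathbb R}\frac{e^{iu}\,\D u}{(\zeta+iu)^{\beta}}
=\frac{e^{-\zeta}}{\Gamma(\beta)}.
\]
Taking $\zeta=1+\frac12\sigma v^2$ leaves a Gaussian integral:
\[
I=\frac1{2\pi\Gamma(\beta)}\int_{\mathbb R}e^{-\sigma v^2/2}\,\D v
=\frac1{\Gamma(\beta)\sqrt{2\pi\sigma}}.
\]
The root is principal, since $\re\sigma>0$. Summing Equation \eqref{patch} over
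the patches proves Proposition \ref{prop} for $\beta>3/2$.

\subsection{Lowering the Exponent}\label{lower}

Suppose that Proposition \ref{prop} holds for the exponent $\beta+1$ and every
numerator. Applying $x\,\partial/\partial x$ to $GH^{-\beta}$ shows that
\[
r\,[x^ry^s]\,GH^{-\beta}=[x^ry^s]\,\tilde GH^{-\beta-1},\qquad
\tilde G=xG_xH-\beta xH_xG.
\]
At a critical point, $\tilde G=\beta c_jG$. Since $c_j=e^{\ell_j}$ and
$\beta/\Gamma(\beta+1)=1/\Gamma(\beta)$,
\[
\frac{\tilde G(p_j,q_j)\,e^{-(\beta+1)\ell_j}}{\Gamma(\beta+1)}
=\frac{G(p_j,q_j)\,e^{-\beta\ell_j}}{\Gamma(\beta)}.
\]
So Equation \eqref{goal} for $\tilde G$ and $\beta+1$, divided by $r$, is
Equation \eqref{goal} for $G$ and $\beta$. Every real $\beta$ is reached from
$(3/2,\infty)$ in finitely many such steps. This proves Proposition \ref{prop},
and with it Theorem \ref{thm}.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
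Here $c$ and $\sigma$ are real and nonzero. Equation \eqref{taylor} did not use
the sign of $\sigma$, and it shows that $H$ vanishes along a curve
$z=\frac12\sigma\eta^2+O(\eta^3)$. If $\sigma<0$, then a small real $\theta\ne0$
and $\eta=i\theta$ give $\re z>0$, which is a second zero of $H$ in $K$. Hence
$\sigma>0$, and Lemma \ref{local} applies. Next, $H(tp,tq)$ is real and nonzero
for $0\le t<1$, so it is positive. Since $Q>0$ on this segment and $H/Q\to c$, we
get $c>0$. Theorem \ref{thm} now applies with the principal branch and $\omega=0$.
\end{proof}

\section{Examples}\label{examples}

In practice, $c$ and $\sigma$ can be read off from Equation \eqref{taylor}.

\subsection{Two Critical Points and a Nontrivial Branch}

Let $H=e^{4\pi iy}(1-x^2-y)$ and $\lambda=2$, with the principal branch at the
origin. The zeroes of $H$ with $|x|^2\le\frac12$ and $|y|\le\frac12$ are
$(\pm1/\sqrt2,\,1/2)$. At each of them, $H=z-\frac12\eta^2+\cdots$, so
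$c=\sigma=1$. The curve $H(tp,tq)=e^{2\pi it}(1-t/2-t^2/2)$ crosses the negative
axis once, counterclockwise, so $\omega=1$. The two contributions cancel for odd
$r$, as they must. For $r=2s$ and $\beta\notin\mathbb Z_{\le0}$, they add up to
\[
[x^{2s}y^s]H^{-\beta}\sim
\frac{2e^{-2\pi i\beta}(2s)^{\beta-\frac32}\,4^s}{\Gamma(\beta)\sqrt{2\pi}}.
\]

\subsection{Coloring the Complete Graph}

The main application in \cite{Gre18} is to $F=GH^{-1/2}$, where
\[
G=1-x(1+y),\qquad H=1-2x(1+y)-x^2(1-y)^2.
\]
Take $\lambda=2$, $a=\frac14$ and $b=1$. On $K$, put $m=|1+y|\le2$. Then
$|1-y|^2\le4-m^2$, so
\[
|1-H|\le\frac m2+\frac{4-m^2}{16}=1-\frac{(2-m)(6-m)}{16}.
\]
A zero in $K$ must therefore have $y=1$, and then $x=\frac14$. At this point,
\[
H=1-e^{-z}\cosh\tfrac\eta2-\tfrac14e^{-2z}\sinh^2\tfrac\eta2
=z-\tfrac3{16}\eta^2+\cdots,
\]
so it is critical, with $c=1$ and $\sigma=\frac38$. As
$G(\frac14,1)=\frac12$, Proposition \ref{prop} gives
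$[x^ry^s]F\sim4^r/(\pi\sqrt3\,r)$ for $r=2s+o(\sqrt r)$, in agreement with
\cite{Gre18}.

\section{Future Research}

Greenwood asks for an extension to more variables, where his change of variables
becomes complicated. The coordinates \eqref{coords} do not have this drawback.
With $d$ variables in place of $y$, the constant $\sigma$ becomes a symmetric
matrix with positive definite real part, and the dominating function
$(1+|u|+|v|^2)^{-\beta}$ is integrable for $\beta>1+d/2$. The step in
Section \ref{lower} is indifferent to this threshold.

Two other questions would need more than dominated convergence. One is to obtain
complete asymptotic expansions, by keeping further terms in
Equation \eqref{taylor}. The other is the case $\re\sigma=0$ with $\sigma\ne0$,
which lies outside Theorem \ref{thm}. There the lower bound on $|Q|$ in
Lemma \ref{local} fails, and oscillation must take the place of absolute
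convergence.

\begin{thebibliography}{GMRW22}

\bibitem[BJP24]{BJP24} Y. Baryshnikov, K. Jin, and R. Pemantle.
\emph{Coefficient asymptotics of algebraic multivariable generating functions.}
La Matematica 3 (2024), 293--336.

\bibitem[BP11]{BP11} Y. Baryshnikov and R. Pemantle.
\emph{Asymptotics of multivariate sequences, part III: quadratic points.}
Adv. Math. 228 (2011), 3127--3206.

\bibitem[BR83]{BR83} E. A. Bender and L. B. Richmond.
\emph{Central and local limit theorems applied to asymptotic enumeration II:
multivariate generating functions.} J. Combin. Theory Ser. A 34 (1983), 255--265.

\bibitem[Che22]{Che22} L. Chen.
\emph{A transfer theorem for multivariate $\Delta$-analytic functions with a
power-law singularity.} arXiv:2201.03539 (2022).

\bibitem[Drm94]{Drm94} M. Drmota.
\emph{Asymptotic distributions and a multivariate Darboux method in enumeration
problems.} J. Combin. Theory Ser. A 67 (1994), 169--184.

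\bibitem[FO90]{FO90} P. Flajolet and A. M. Odlyzko.
\emph{Singularity analysis of generating functions.}
SIAM J. Discrete Math. 3 (1990), 216--240.

\bibitem[GR92]{GR92} Z. Gao and L. B. Richmond.
\emph{Central and local limit theorems applied to asymptotic enumeration IV:
multivariate generating functions.} J. Comput. Appl. Math. 41 (1992), 177--186.

\bibitem[Gre18]{Gre18} T. Greenwood.
\emph{Asymptotics of bivariate analytic functions with algebraic singularities.}
J. Combin. Theory Ser. A 153 (2018), 1--30. arXiv:1604.04642.

\bibitem[GL24]{GL24} T. Greenwood and T. Larson.
\emph{Asymptotics of bivariate algebraico-logarithmic generating functions.}
S\'em. Lothar. Combin. 91B (2024), Article 79.

\bibitem[GMRW22]{GMRW22} T. Greenwood, S. Melczer, T. Ruza, and M. C. Wilson.
\emph{Asymptotics of coefficients of algebraic series via embedding into rational
series (extended abstract).} S\'em. Lothar. Combin. 86B (2022), Article 30.

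\bibitem[Hwa98]{Hwa98} H.-K. Hwang.
\emph{Large deviations of combinatorial distributions II: local limit theorems.}
Ann. Appl. Probab. 8 (1998), 163--181.

\bibitem[PW02]{PW02} R. Pemantle and M. C. Wilson.
\emph{Asymptotics of multivariate sequences, part I: smooth points of the
singular variety.} J. Combin. Theory Ser. A 97 (2002), 129--161.

\end{thebibliography}

\end{document}
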